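\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Buckling under positive Ricci curvature]{P\'olya--Szeg\H{o} inequalities under positive Ricci curvature: minimizing the buckling load of a clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the spherical form of the P\'olya--Szeg\H{o} buckling conjecture for plates occupying at most half of the sphere, in every dimension: the cap has the least buckling load for its volume. The inequality holds on every closed manifold with Ricci curvature at least $n-1$, with an explicit improvement in terms of the diameter, and equality forces the manifold to be round.

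We also obtain the buckling counterpart of Reilly's theorem. Under the same curvature bound, a compact manifold with mean convex boundary has buckling load at least $2(n+1)$, and only the hemisphere attains this value.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Om$ be an open subset of a Riemannian manifold $(M,g)$ of dimension $n\ge2$. The buckling equation for a plate that is clamped along $\partial\Om$ and compressed uniformly is
\begin{equation}\label{eq:pde}
\begin{cases}
\Delta^2u+\Lambda\Delta u=0&\text{in }\Om,\\
u=|\nabla u|=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
where $\Delta=\operatorname{div}\nabla$. Its lowest eigenvalue is the \emph{buckling load}
\begin{equation}\label{eq:load}
\Lambda(\Om)=\inf_{0\ne u\in H^2_0(\Om)}\frac{\int_\Om(\Delta u)^2}{\int_\Om|\nabla u|^2}.
\end{equation}
P\'olya and Szeg\H{o} \cite{PS} conjectured that the disk minimizes $\Lambda$ among plane domains of given area. In Euclidean space the conjecture has recently been proved in all dimensions \cite{DSZ1,DSZ2}. We ask the same question on the unit sphere $\Sph^n$ and, more generally, under the curvature bound
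\begin{equation}\label{eq:ric}
\Ric\ge(n-1)g .
\end{equation}

\subsection*{The second order theorems}
Two sharp comparisons for the first Dirichlet eigenvalue $\lambda$ of the Laplacian are classical under \eqref{eq:ric}. If $M$ is closed, then B\'erard and Meyer \cite{BM} proved
\[
\lambda(\Om)\ge\lambda(\Om^*),
\]
where $\Om^*\subset\Sph^n$ is the cap that occupies the same fraction of the total volume as $\Om$. If $M$ is compact with mean convex boundary, then Reilly \cite{Re} proved $\lambda(M)\ge n$, with equality only for the hemisphere. Kasue \cite{Ka84} extended this to other lower bounds on the mean curvature.

For membranes one may replace a trial function by its absolute value and then symmetrize it. Neither operation preserves $H^2$, and a first buckling eigenfunction can change sign. One can still apply the membrane inequalities to $|\nabla u|$. Together with Bochner's formula, this gives $\Lambda\ge n-1+\lambda$. But that bound is $2n-1$ on the hemisphere, whose buckling load is $2n+2$.

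\subsection*{Results for the buckling load}
We obtain sharp versions of both comparisons.

\subsubsection*{Closed manifolds, up to half the volume, all dimensions --- Theorem \ref{th:closed}}
The inequality $\Lambda(\Om)\ge\Lambda(\Om^*)$ holds for every open set with at most half the volume of $M$. No assumption is made on the regularity or topology of $\Om$, or on the sign of its eigenfunctions. We also determine the cases of equality.

\subsubsection*{Mean convex boundary, all dimensions --- Theorem \ref{th:boundary}}
A compact manifold whose boundary has mean curvature at least that of a convex cap has buckling load at least that of the cap, and equality forces the two to be isometric.

\smallskip
Our proof does not cover sets of more than half the volume. That case is listed among the open problems in Section \ref{sec:open}.

\subsection*{Method and earlier work}
Szeg\H{o} \cite{Sz} proved the planar inequality when the eigenfunction has one sign. For vibrating plates the sign assumption was removed in dimensions $2$ and $3$ by Nadirashvili \cite{Na} and Ashbaugh--Benguria \cite{AB}, using Talenti's separate symmetrization of the positive and negative parts \cite{Ta}. Krist\'aly \cite{Kr} carried that method to manifolds satisfying \eqref{eq:ric}. For buckling, reduction to two balls loses a constant factor already in the plane; see Ashbaugh and Laugesen \cite{AL}. Under \eqref{eq:ric}, Chen, Cheng, Wang and Xia \cite{CCWX} proved $\Lambda>n$. We know of no earlier sharp comparison with a cap, even for domains in $\Sph^2$.

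The Euclidean conjecture was solved by passing from $(\Delta u)^2$ to the full Hessian and applying isoperimetry to a function of both $u$ and $|\nabla u|$. This idea is due to Tang and Zhang in the plane. It was developed in all dimensions by Dai, Sun and Zhang \cite{DSZ1,DSZ2} and independently by S.~Zhang; see the accounts in \cite{DSZ2,Mo}. We use it too. The auxiliary function in \cite{DSZ1,DSZ2} is fixed in advance and homogeneous, and the proofs depend on fine estimates for Bessel functions. Closest in form to ours is the function $|\nabla u|^2+C|u|^{3/2}$, which Mortazavi \cite[Section 4]{Mo} uses for the Euclidean compliance problem.

We work with
\[
w=\tfrac12|\nabla u|^2+Z(u),
\]
a $P$-function in the terminology of \cite{Sp}. The new point is that $Z$ is built from the distribution function of $|u|$. Each point of the plate then receives two radii, one from the volume of its superlevel set of $|u|$ and the other from its superlevel set of $w$. (Transferring radial weights to level sets in this manner is familiar from Bossel \cite{Bo} and Daners \cite{Da}, and is done also in \cite{DSZ2,Mo}.) Our choice of $Z$ allows one radius to be exchanged for the other by mass transplantation, as in Weinberger \cite{We}, after which the remaining terms form a square. All we need to know about the cap is a Riccati equation and one monotonicity property.

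\section{\bf Results: closed manifolds, and manifolds with mean convex boundary}

All manifolds are smooth and connected, of dimension $n\ge2$. The space $H^2_0(\Om)$ is the closure of $C_c^\infty(\Om)$ in $H^2(M)$. Write $B_R\subset\Sph^n$ for the open cap of radius $R$, and put
\[
J(r)=\frac{\sin^{n-1}r}{\int_0^\pi\sin^{n-1}s\,ds},\qquad V(r)=\int_0^rJ(s)\,ds,
\]
so that $V(R)$ is the volume fraction of $B_R$.

\subsection{Closed manifolds}
Suppose $M$ is closed and satisfies \eqref{eq:ric}. Denote by $m$ and $P$ the volume and the De Giorgi perimeter, both divided by the volume of $M$. Let
\[
\beta=\left(\int_0^{\pi/2}\cos^{n-1}s\,ds\Big/\int_0^{(\diam M)/2}\cos^{n-1}s\,ds\right)^{\!1/n}.
\]
Then $\beta\ge1$ by Myers' theorem. By Cheng's maximal diameter theorem \cite{Ch}, $\beta=1$ only if $M$ is isometric to $\Sph^n$.

\begin{theorem}[Cap minimizes the buckling load]\label{th:closed}
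Let $M$ be closed with $\Ric\ge(n-1)g$. Let $\Om\subset M$ be open with $0<m(\Om)\le1/2$, and define $R\in(0,\pi/2]$ by $V(R)=m(\Om)$. Then
\begin{equation}\label{eq:main}
\Lambda(\Om)\ge\Lambda(B_R)+1-\beta^{-2}\ge\Lambda(B_R).
\end{equation}
One has $\Lambda(\Om)=\Lambda(B_R)$ if and only if $M$ is isometric to $\Sph^n$ and $\Om$ is obtained from a cap of radius $R$ by removing a relatively closed set of $H^2$-capacity zero.
\end{theorem}

The proof uses the L\'evy--Gromov inequality, in the improved form of B\'erard, Besson and Gallot \cite{BBG}: for measurable $E\subset M$,
\begin{equation}\label{eq:iso}
m(E)=V(r)\quad\Longrightarrow\quad P(E)\ge\beta J(r)\ge J(r).
\end{equation}
(The inequality passes from smooth sets to measurable ones by approximation.) On $\Sph^n$, equality holds only if $E$ is a cap up to a null set; see for instance \cite{BDF}.

\subsection{The minimal buckling load}
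The lower bound is given by a membrane problem in two more dimensions. Let $\mu=\mu(R)$ be the first Dirichlet eigenvalue of a cap of radius $R$ in $\Sph^{n+2}$. Its radial eigenfunction $\psi$ is positive on $[0,R)$ and solves
\begin{equation}\label{eq:psi}
\psi''+(n+1)(\cot r)\psi'+\mu\psi=0,\qquad\psi'(0)=\psi(R)=0.
\end{equation}
The function $\mu(R)$ is strictly decreasing. For $R=\pi/2$ one has $\psi=\cos r$ and $\mu=n+2$.

\begin{proposition}[Buckling load of a cap]\label{pr:cap}
If $0<R\le\pi/2$ then $\Lambda(B_R)=n+\mu(R)$, and the minimizers in \eqref{eq:load} are the nonzero multiples of the radial function
\[
U(r)=\int_r^R\psi(s)\sin s\,ds.
\]
In particular, the hemisphere has $\Lambda=2(n+1)$ and $U=\frac12\cos^2r$.
\end{proposition}

No novelty is claimed for this proposition, but a proof comes for free in Section \ref{sec:boundary}.

\subsection{Mean convex boundary}
For a compact manifold with boundary, $\Lambda(M)$ means the buckling load of the interior $M^\circ$. The mean curvature $H$ of $\partial M$ is normalized so that $\partial B_R$ has $H=(n-1)\cot R$.

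\begin{theorem}[Cap minimizes under a mean curvature bound]\label{th:boundary}
Let $M$ be compact with nonempty smooth boundary and $\Ric\ge(n-1)g$. If $H\ge(n-1)\cot R$ for some $R\in(0,\pi/2]$, then
\[
\Lambda(M)\ge\Lambda(B_R),
\]
with equality if and only if $M$ is isometric to $\overline{B_R}$. In particular, $H\ge0$ implies $\Lambda(M)\ge2(n+1)$, with equality only for the hemisphere.
\end{theorem}

Both proofs start from Bochner's formula. Under \eqref{eq:ric}, it gives
\begin{equation}\label{eq:bochner}
\int(\Delta u)^2=\int\big(|D^2u|^2+\Ric(\nabla u,\nabla u)\big)\ge\int\big(|D^2u|^2+(n-1)|\nabla u|^2\big)
\end{equation}
for compactly supported smooth $u$, and hence for $u\in H^2_0$. By \eqref{eq:bochner}, Poincar\'e's inequality and Rellich's theorem, the infimum \eqref{eq:load} is attained in both settings.

\section{\bf Proof of Theorem \ref{th:closed} --- closed manifolds}\label{sec:closed}

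\subsubsection*{\sc Step 1 --- the cap}
Fix $R\in(0,\pi/2]$. The function $U$ is smooth on $\overline{B_R}$, with $U(R)=U'(R)=0$, and so it belongs to $H^2_0(B_R)$. Its Laplacian is $\Delta U=-\psi'\sin r-n\psi\cos r$. Equation \eqref{eq:psi} gives $(\Delta U)'=-(n+\mu)U'$. Integrating by parts, we find $\int(\Delta U)^2=(n+\mu)\int|\nabla U|^2$, and hence
\begin{equation}\label{eq:upper}
\Lambda(B_R)\le n+\mu.
\end{equation}

For a function $k(r)$, write
\[
Lk=\frac{(kJ)'}{J}=k'+(n-1)k\cot r
\]
for the divergence of the field $k\,\partial_r$ on $\Sph^n$. Define
\[
\delta=-\frac{\psi'}{\psi},\qquad b=\delta\cot r .
\]
These functions are smooth on $(-R,R)$, with $\delta$ odd and $b$ even. Equation \eqref{eq:psi} says that $\delta'=\mu+\delta^2-(n+1)b$. Thus
\begin{equation}\label{eq:L}
L\delta=\mu+\delta^2-2b,\qquad\text{while}\qquad L\tan r=n+\tan^2r .
\end{equation}

\begin{lemma}\label{le:mono}
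On $[0,R)$ the functions $b$ and $\delta$ are nondecreasing, with $b\ge1$ and $\delta\ge0$.
\end{lemma}

\begin{proof}
Since $\delta=b\tan r$, it suffices to treat $b$. If $R=\pi/2$ then $b\equiv1$. Suppose $R<\pi/2$, so that $\mu>n+2$. Substituting $\delta=b\tan r$ into the equation for $\delta$ gives
\begin{equation}\label{eq:b}
b'\tan r=\mu-(n+2)b+b(b-1)\tan^2r .
\end{equation}
Hence $b=b_0+b_2r^2+O(r^4)$, where
\begin{equation}\label{eq:taylor}
b_0=\frac{\mu}{n+2},\qquad b_2=\frac{b_0(b_0-1)}{n+4}.
\end{equation}
Thus $b_0>1$, and $b'>0$ for small $r>0$. If $b'$ had a first zero in $(0,R)$, then $b>1$ and $b''\le0$ at that point. But differentiating \eqref{eq:b} there gives $b''\tan r=b(b-1)(\tan^2r)'>0$, a contradiction.
\end{proof}

\subsubsection*{\sc Step 2 --- the $P$-function and the two radii}
Let $0\ne u\in C_c^\infty(\Om)$ and $S=\{u\ne0\}$. The open set $\Om\setminus\supp u$ is nonempty, because $M$ is connected and $\Om\ne M$. Therefore $m(S)=V(R_0)$ for some $R_0<R$. All radii in Steps 2--5 lie in $[0,R_0]$, where $\delta$, $b$ and $\tan$ are smooth and bounded.

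Define the nonincreasing function $\rho:[0,\infty)\to[0,R_0]$ by
\begin{equation}\label{eq:rho}
V(\rho(t))=m(|u|>t),
\end{equation}
and for $s\in\R$ put
\[
\zeta(s)=\int_0^s\big(1+b(\rho(|t|))\big)\,dt,\qquad Z(s)=\int_0^s\zeta(t)\,dt .
\]
The function $\zeta$ is odd and Lipschitz, with $\zeta(t)\ge2t$ for $t\ge0$. The function $Z$ is even and $C^1$, and it increases strictly on $[0,\infty)$. Let
\[
w=\tfrac12|\nabla u|^2+Z(u),\qquad A=D^2u+\zeta(u)g .
\]
Then $w\in C^1(M)$ and $dw=A(\nabla u,\cdot)$, so that
\begin{equation}\label{eq:gradw}
|\nabla w|\le|A|\,|\nabla u| .
\end{equation}

Since $\nabla u=0$ a.e.\ on $\{u=0\}$, the set $\{w>0\}$ equals $S$ up to a null set. So Lemma \ref{le:radius} in the Appendix applies to both $|u|$ and $w$. It provides two radius functions
\[
r_u,\ r_w:S\to[0,R_0],
\]
each distributed like the distance from the center of $B_{R_0}$. The function $|u|$ is a nonincreasing function of $r_u$, and $w$ is a nonincreasing function of $r_w$.

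Outside a countable set of values $s$ we have $\zeta'(s)=1+b(\rho(|s|))$. The gradients of $u$ and $\zeta(u)$ vanish a.e.\ on each level set of $u$. Hence Lemma \ref{le:radius}(a) gives
\[
\nabla\big(\zeta(u)\big)=\big(1+b(r_u)\big)\nabla u\qquad\text{a.e.\ in }S.
\]
Insert $|D^2u|^2=|A|^2-2\zeta(u)\Delta u-n\zeta(u)^2$ into \eqref{eq:bochner} and integrate the middle term by parts over $M$. The result is
\begin{equation}\label{eq:step2}
\int_M(\Delta u)^2\,dm\ge\int_S\Big(|A|^2+\big(n+1+2b(r_u)\big)|\nabla u|^2-n\zeta(u)^2\Big)\,dm .
\end{equation}
The nodal set of $u$ contributes no boundary term, since $\zeta(u)$ is Lipschitz on all of $M$.

\subsubsection*{\sc Step 3 --- isoperimetry for the $P$-function}
Expanding $(|A|-\delta(r_w)|\nabla u|)^2\ge0$, and using \eqref{eq:gradw} and $\delta\ge0$, we get
\[
|A|^2\ge2\delta(r_w)|\nabla w|-\delta(r_w)^2|\nabla u|^2 .
\]
Define $\sigma(t)$ by $V(\sigma(t))=m(w>t)$. Then
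\begin{align*}
\int_S\delta(r_w)|\nabla w|\,dm
&=\int_0^\infty\delta(\sigma(t))\,P(w>t)\,dt&&\text{by Lemma \ref{le:radius}(b)}\\
&\ge\int_0^\infty(\delta J)(\sigma(t))\,dt&&\text{by \eqref{eq:iso}}\\
&=\int_S(L\delta)(r_w)\,w\,dm&&\text{by Lemma \ref{le:radius}(c).}
\end{align*}
Since $L\delta=\mu+\delta^2-2b$ and $2w-|\nabla u|^2=2Z(u)$, it follows that
\begin{equation}\label{eq:step3}
\int_S|A|^2\,dm\ge\int_S\Big(2\big(\mu-2b(r_w)\big)w+2\delta(r_w)^2Z(u)\Big)\,dm .
\end{equation}

\subsubsection*{\sc Step 4 --- exchanging the radii by transplantation}
The weights $b$ and $\delta^2$ are nondecreasing by Lemma \ref{le:mono}. Apply Lemma \ref{le:radius}(d), first to $w$ and then to $|u|$, to obtain
\begin{align*}
\int_Sb(r_w)\,w\,dm&\le\int_Sb(r_u)\,w\,dm,\\
\int_S\delta(r_w)^2Z(u)\,dm&\ge\int_S\delta(r_u)^2Z(u)\,dm .
\end{align*}
The first integral enters \eqref{eq:step3} with a minus sign and the second with a plus sign. Therefore \eqref{eq:step3} remains true with $r_u$ in place of $r_w$. Writing out $2w=|\nabla u|^2+2Z(u)$, we arrive at
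\[
\int_S|A|^2\,dm\ge\int_S\Big(\big(\mu-2b(r_u)\big)|\nabla u|^2+2(L\delta)(r_u)Z(u)\Big)\,dm .
\]
When this estimate is inserted into \eqref{eq:step2}, the terms $b(r_u)|\nabla u|^2$ cancel:
\begin{equation}\label{eq:step4}
\int_M(\Delta u)^2\,dm\ge(n+\mu+1)\int_M|\nabla u|^2\,dm+Q,
\end{equation}
where
\[
Q=\int_S\Big(2(L\delta)(r_u)Z(u)-n\zeta(u)^2\Big)\,dm .
\]

\subsubsection*{\sc Step 5 --- completing the square}
Two applications of Lemma \ref{le:radius}(c) to $|u|$, the second one using \eqref{eq:L}, give
\begin{align*}
\int_S2(L\delta)(r_u)Z(u)\,dm&=2\int_0^\infty\zeta(t)\,\delta(\rho(t))\,J(\rho(t))\,dt,\\
\int_S(n+\tan^2r_u)\,\zeta(u)^2\,dm&=2\int_0^\infty\zeta(t)\,\zeta'(t)\tan(\rho(t))\,J(\rho(t))\,dt .
\end{align*}
Here $\zeta'\tan\rho=(1+b(\rho))\tan\rho=\tan\rho+\delta(\rho)$. Subtracting the second identity from the first, we find
\begin{equation}\label{eq:Q}
Q=\int_S\zeta(u)^2\tan^2r_u\,dm-2\int_0^\infty\zeta(t)\tan(\rho(t))\,J(\rho(t))\,dt .
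\end{equation}

Introduce the isoperimetric deficit
\[
e(t)=P(|u|>t)-\beta J(\rho(t)),
\]
which is nonnegative by \eqref{eq:iso}. Substitute $J(\rho)=\beta^{-1}\big(P(|u|>t)-e\big)$ into \eqref{eq:Q}. By Lemma \ref{le:radius}(b),
\begin{align*}
Q&=\int_S\Big(\zeta(u)^2\tan^2r_u-\frac2\beta\,\zeta(|u|)(\tan r_u)|\nabla u|\Big)\,dm+\frac2\beta\int_0^\infty\zeta(t)\tan(\rho(t))\,e(t)\,dt\\
&\ge-\frac1{\beta^2}\int_M|\nabla u|^2\,dm+\frac4\beta\int_0^\infty t\sin(\rho(t))\,e(t)\,dt .
\end{align*}
In the last line we completed the square and used $\zeta(t)\ge2t$. Combining with \eqref{eq:step4} yields
\begin{equation}\label{eq:deficit}
\int_M(\Delta u)^2\,dm-(n+\mu+1-\beta^{-2})\int_M|\nabla u|^2\,dm\ge\frac4\beta\int_0^\infty t\sin(\rho(t))\,e(t)\,dt .
\end{equation}

The right side is nonnegative. Hence $\Lambda(\Om)\ge n+\mu+1-\beta^{-2}$ by density, and \eqref{eq:upper} gives \eqref{eq:main}. Taking $\Om=B_R\subset\Sph^n$ shows also that $\Lambda(B_R)=n+\mu(R)$.

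\subsubsection*{\sc Step 6 --- the equality case}
We first extend \eqref{eq:deficit} to $u\in H^2_0(\Om)$, with $\rho$ and $e$ defined by the same formulas. Choose $u_j\in C^\infty_c(\Om)$ converging to $u$ in $H^2$ and a.e. For all but countably many $t>0$, the indicator function of $\{|u_j|>t\}$ converges in $L^1$ to that of $\{|u|>t\}$. For such $t$ we have $\rho_j(t)\to\rho(t)$, and $\liminf e_j(t)\ge e(t)$ by lower semicontinuity of perimeter. The integrands are nonnegative, and so Fatou's lemma gives \eqref{eq:deficit} for $u$.

Now suppose $\Lambda(\Om)=\Lambda(B_R)$. Then $\beta=1$ by \eqref{eq:main}, and we may take $M=\Sph^n$. Let $u$ be a minimizer for $\Om$. By \eqref{eq:deficit}, $e(t)=0$ for almost every $t$ with $\rho(t)>0$. For those $t$, the set $\{|u|>t\}$ is an open cap up to a null set. Along a sequence $t\downarrow0$ these caps increase to an open cap $B$, of radius $R'\le R$, which equals $\{u\ne0\}$ up to a null set.

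The function $u\in H^2(\Sph^n)$ vanishes a.e.\ outside the smooth domain $B$, and so $u\in H^2_0(B)$. Thus
\[
n+\mu(R)=\Lambda(\Om)\ge\Lambda(B)=n+\mu(R'),
\]
and strict monotonicity of $\mu$ forces $R'=R$. Since $B\setminus\Om$ is null and $m(B)=m(\Om)$, the set $\Om\setminus B$ is null too. As $\Om$ is open, it follows that $\Om\subset B$.

Moreover, $u$ is a minimizer for $B$. By the description of the minimizers in Proposition \ref{pr:cap}, whose proof in the next section uses only Step 1 above, $u$ is a nonzero multiple of $U$. Recall that the quasicontinuous representative of a function in $H^2_0(\Om)$ vanishes outside $\Om$, except on a set of $H^2$-capacity zero \cite{AH}. Since $U$ is continuous and positive in $B$, the set $B\setminus\Om$ has capacity zero.

Conversely, removing a relatively closed set of $H^2$-capacity zero changes neither the volume nor the space $H^2_0$ \cite{AH}. This completes the proof. \qed

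\section{\bf Proof of Theorem \ref{th:boundary} and Proposition \ref{pr:cap} --- mean convex boundary}\label{sec:boundary}

In this section the radius is supplied by the distance to the boundary. Because that function is Lipschitz, we can use a multiplier that is linear in $u$ in place of $\zeta(u)$, and no transplantation is needed. Integrals are taken over $M$ with respect to Riemannian volume.

\subsubsection*{\sc Step 1 --- distance comparison}
Put
\[
r(x)=R-\dist(x,\partial M),
\]
so that $r<R$ in $M^\circ$ and $|\nabla r|=1$ a.e. Under the hypotheses of Theorem \ref{th:boundary}, Kasue \cite{Ka82,Ka83} proved the following.
\begin{itemize}
\item One has $r\ge0$ on $M$. If $r$ vanishes somewhere, then $M$ is isometric to $\overline{B_R}$.
\item One has $\Delta r\ge(n-1)\cot r$ in the sense of distributions on $\{0<r<R\}$.
\end{itemize}
Write $\partial_r\phi=\langle\nabla r,\nabla\phi\rangle$, and regard functions of $r$ as functions on $M^\circ$. Suppose $k\ge0$ is smooth on $[0,R)$ with $k(0)=0$, and $0\le\phi\in C_c^\infty(M^\circ)$. Then
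\begin{equation}\label{eq:kasue}
-\int k\,\partial_r\phi\ge\int(Lk)\,\phi .
\end{equation}
Indeed, if $\min r>0$, test the Laplacian comparison against the nonnegative Lipschitz function $k\phi$. If $\min r=0$, then $M$ is the cap and \eqref{eq:kasue} holds with equality by the divergence theorem.

\subsubsection*{\sc Step 2 --- radial identities}
On $[0,R)$ define the smooth functions
\[
q=\frac{\psi\sin r}{U}=-\frac{U'}{U},\qquad a=\frac{\psi\cos r}{U}=q\cot r,\qquad c=2a-2b-1 .
\]
Observe that $(\psi\cos r)'=-(1+b)\psi\sin r$. Since $b$ is nondecreasing and $\psi(R)=0$,
\[
\psi(r)\cos r=\int_r^R\big(1+b(s)\big)\psi(s)\sin s\,ds\ge\big(1+b(r)\big)U(r).
\]
Therefore $a\ge1+b$, which means $c\ge1$. From the definitions,
\[
a\delta=bq,\qquad a'=(a-1-b)q,\qquad q'=a-\delta q+q^2 .
\]
Consequently
\begin{equation}\label{eq:aq}
a'-a\delta=(c-a)q,\qquad L(aq)=a'q+aq'+(n-1)a^2=na^2+cq^2 .
\end{equation}

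\subsubsection*{\sc Step 3 --- the inequality}
Let $u\in C_c^\infty(M^\circ)$ and $A=D^2u+au\,g$. Expanding $|A|^2$ and integrating by parts gives
\[
\int|D^2u|^2=\int\Big(|A|^2+2a|\nabla u|^2+a'\,\partial_r(u^2)-na^2u^2\Big).
\]
Since $|\nabla r|=1$ a.e.,
\[
|A|^2\ge-2\delta A(\nabla r,\nabla u)-\delta^2|\nabla u|^2
=-\delta\,\partial_r\big(|\nabla u|^2\big)-a\delta\,\partial_r(u^2)-\delta^2|\nabla u|^2 .
\]
Apply \eqref{eq:kasue} with $k=\delta$ and $\phi=|\nabla u|^2$, and recall that $L\delta-\delta^2=\mu-2b$. Together with \eqref{eq:bochner} and the first identity in \eqref{eq:aq}, this gives
\[
\int(\Delta u)^2\ge\int\Big((n+\mu+c)|\nabla u|^2+(c-a)q\,\partial_r(u^2)-na^2u^2\Big).
\]
Next apply \eqref{eq:kasue} with $k=aq$ and $\phi=u^2$. By the second identity in \eqref{eq:aq},
\[
-\int aq\,\partial_r(u^2)\ge\int(na^2+cq^2)u^2 .
\]
We conclude that
\begin{equation}\label{eq:remainder}
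\int(\Delta u)^2-(n+\mu)\int|\nabla u|^2\ge\int c\,|\nabla u+qu\nabla r|^2 .
\end{equation}
By Fatou's lemma, \eqref{eq:remainder} extends to $u\in H^2_0(M^\circ)$. Hence $\Lambda(M)\ge n+\mu$. Applied to $M=\overline{B_R}$ and combined with \eqref{eq:upper}, this shows once more that $n+\mu=\Lambda(B_R)$.

\subsubsection*{\sc Step 4 --- the equality case}
Suppose $\Lambda(M)=n+\mu$, and let $u$ be a minimizer. Since $c\ge1$, inequality \eqref{eq:remainder} implies
\[
\nabla\Big(\frac{u}{U(r)}\Big)=\frac{\nabla u+qu\nabla r}{U(r)}=0\qquad\text{a.e.\ in }M^\circ .
\]
The interior is connected, and so after multiplying by a constant we have $u=U(r)$. For $M=\overline{B_R}$ this finishes the proof of Proposition \ref{pr:cap}.

In general, $u$ is smooth in $M^\circ$ because it solves the elliptic equation \eqref{eq:pde}. The identity $|\nabla u|=\psi(r)\sin r$ holds a.e., and therefore everywhere in $M^\circ$ by continuity. At a point where $r$ is minimal, $u=U(r)$ has an interior maximum, and so $\psi(r)\sin r=0$ there. Hence $\min r=0$, and $M$ is isometric to $\overline{B_R}$ by Step 1. \qed

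\section{\bf Remarks and open problems}\label{sec:open}

\begin{remark}[Euclidean limit]
Theorem \ref{th:closed} contains the Euclidean inequality of \cite{DSZ1,DSZ2}, and thus proves it in all dimensions at once. Indeed, let $\Om\subset\R^n$ be bounded and open, with the volume of a ball of radius $R$, and let $u\in C_c^\infty(\Om)$. Carry $u(\cdot/\varepsilon)$ to $\Sph^n$ by the exponential map and apply the theorem. The comparison caps have radii $R_\varepsilon\sim\varepsilon R$. As $\varepsilon\to0$, the number $\varepsilon^2\mu(R_\varepsilon)$ tends to the first Dirichlet eigenvalue of a ball of radius $R$ in $\R^{n+2}$. Hence $\Lambda(\Om)\ge j_{n/2,1}^2/R^2$, where $j_{n/2,1}$ is the first positive zero of the Bessel function of order $n/2$.
\end{remark}

\subsection*{Open problem 1}
Decide whether $\Lambda(\Om)\ge\Lambda(\Om^*)$ holds when $1/2<m(\Om)<1$. In that range $\mu<n+2$, and \eqref{eq:taylor} shows that $b$ decreases near the origin. The first transplantation inequality in Step 4 of Section \ref{sec:closed} is then unavailable.

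\subsection*{Open problem 2}
Prove the corresponding inequality in hyperbolic space, for all dimensions and volumes. The extra multiple of $\int|\nabla u|^2$ in \eqref{eq:step4}, which allowed us to complete the square, has the sign of the curvature, and so a further idea is needed there.

\appendix

\section{\bf Radius functions and mass transplantation}

We collect the standard rearrangement facts used in Section \ref{sec:closed}, in a form that allows level sets of positive measure. Let $M$ be closed and let $S\subset M$ be measurable, with $m(S)=V(R_0)$ and $0<R_0<\pi/2$. Call a measurable map $r:S\to[0,R_0]$ a \emph{radius function} if
\[
m(r<s)=V(s),\qquad 0\le s\le R_0 .
\]

\begin{lemma}\label{le:radius}
Let $f\ge0$ be Lipschitz on $M$, with $\{f>0\}=S$ up to a null set, and define $\rho_f$ by $V(\rho_f(t))=m(f>t)$ for $t\ge0$. There is a radius function $r_f$ with the following properties. In them, $\Phi$ is any nondecreasing locally Lipschitz function on $[0,\infty)$, and $k$ is any smooth function on $[0,R_0]$ with $k(0)=0$.
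\begin{enumerate}
\item[(a)] $r_f=\rho_f(f)$ a.e.\ on $S\cap\{\nabla f\ne0\}$.
\item[(b)] One has
\[
\int_Sk(r_f)\,\Phi(f)\,|\nabla f|\,dm=\int_0^\infty k(\rho_f(t))\,\Phi(t)\,P(f>t)\,dt .
\]
\item[(c)] If $\Phi(0)=0$ then
\[
\int_S(Lk)(r_f)\,\Phi(f)\,dm=\int_0^\infty\Phi'(t)\,(kJ)(\rho_f(t))\,dt .
\]
\item[(d)] If $\Phi(0)=0$, if $h$ is nondecreasing on $[0,R_0]$, and if $r$ is any radius function, then
\[
\int_Sh(r)\,\Phi(f)\,dm\ge\int_Sh(r_f)\,\Phi(f)\,dm .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f^*$ be the right continuous decreasing rearrangement of $f$. The measure $m$ is nonatomic, and so Ryff's theorem \cite[Chapter 2, Section 7]{BS} provides a measure preserving map $\tau:S\to[0,m(S)]$ with $f=f^*\circ\tau$ a.e. Set $r_f=V^{-1}\circ\tau$, which is a radius function. Since $\{f^*>t\}=[0,m(f>t))$, we have
\begin{equation}\label{eq:levels}
\{f>t\}=\{r_f<\rho_f(t)\}\qquad\text{up to a null set,}
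\end{equation}
for every $t\ge0$.

For almost every $x\in S$, the number $\tau(x)$ lies between $m(f>f(x))$ and $m(f\ge f(x))$. Thus $r_f=\rho_f(f)$ a.e.\ outside the level sets of $f$ that have positive measure. There are at most countably many of those, and $\nabla f=0$ a.e.\ on each. This proves (a). Part (b) follows from (a) and the coarea formula.

If $\Phi(0)=0$, then for every bounded measurable $G$ on $S$, Fubini's theorem gives
\begin{equation}\label{eq:cake}
\int_SG\,\Phi(f)\,dm=\int_0^\infty\Phi'(t)\int_{\{f>t\}}G\,dm\,dt .
\end{equation}
For $G=(Lk)(r_f)$, the inner integral equals $\int_0^{\rho_f(t)}(kJ)'\,ds=(kJ)(\rho_f(t))$ by \eqref{eq:levels}. This proves (c).

For (d), fix $t$ and write $s=\rho_f(t)$, $E=\{f>t\}$ and $F=\{r<s\}$. The sets $E\setminus F$ and $F\setminus E$ have the same measure. On the first, $h(r)\ge h(s)$, and on the second, $h(r)\le h(s)$. Hence
\[
\int_Eh(r)\,dm\ge\int_Fh(r)\,dm=\int_0^sh(y)J(y)\,dy=\int_Eh(r_f)\,dm,
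\]
where the last equality is \eqref{eq:levels}. Multiply by $\Phi'(t)\ge0$, integrate in $t$, and use \eqref{eq:cake}.
\end{proof}

\end{document}
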